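\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\E}{\mathbb E}

\numberwithin{equation}{section}

\title[Additive bases of nearly minimal order]
{Additive bases of nearly minimal order from functions in a Hardy field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $f$ lies in a Hardy field and has degree $d$, then $[f(n)]$ cannot be an asymptotic basis of order less than $d$, whereas square-root cancellation in the circle method would give order about $2d$. We show that the smaller number is the truth for a typical function. For every $f$ of large degree and almost every real polynomial $P$ of lower degree, $[f(n)+P(n)]$ is a basis of order $d+O(1)$. If $P$ is instead a combination of sufficiently many suitable real powers, then $[d]+1$ summands suffice, for every $d\ge1$. Both results hold with $n$ restricted to the primes.
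\end{abstract}

\maketitle

\section{Introduction}

For a real function $g$, let $G(g)$ be the least $s$ such that every large integer $N$ has a representation
\begin{equation}\label{1.1}
 [g(x_1)]+[g(x_2)]+\dots+[g(x_s)]=N
\end{equation}
in positive integers $x_i$. Thus $G(g)$ is the order of $[g(n)]$ as an asymptotic basis. Define $H(g)$ in the same way with the $x_i$ prime, so that $G(g)\le H(g)$. Waring's problem is the case $g(x)=x^k$. Here Chow and Dietmann \cite{CD} recently proved that $G(x^k)\ll k$, and Davidson and Wooley \cite{DW} obtained $G(x^k)\le6.2k$ for large $k$. These arguments rest on the divisibility properties of $k$th powers.

Less is known for other functions. For non-integer $c$, Deshouillers \cite{De} showed that $G(x^c)\le(4+o(1))c\log c$, and Bhargava \cite{Bh} has an asymptotic formula with $(1+o(1))c^2$ variables. Konyagin \cite{Ko} proved that $G(x^c)=2$ for $1<c<3/2$. For pseudo-polynomials, that is, combinations of real powers, Madritsch \cite{Ma} uses a number of variables at least cubic in the degree. The work of Freeman \cite{Fr} and Chow \cite{Ch} on sums of irrational polynomials also needs more than linearly many variables.

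Chan, Kumchev and Wierdl \cite{CKW} placed these examples in a common setting. A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. They proved that $G(f)$ is finite when $f$ is a positive function of polynomial growth from a Hardy field and $|f-P|\to\infty$ for all $P\in\mathbb Q[x]$. What is the true size of $G(f)$?

A positive function $f$ of polynomial growth in a Hardy field has a \emph{degree}
\[
 d=\lim_{x\to\infty}\frac{\log f(x)}{\log x}.
\]
If $d>0$, the sequence $[f(n)]$ has $N^{1/d+o(1)}$ terms up to $N$, and therefore
\begin{equation}\label{1.2}
 G(f)\ge d.
\end{equation}
One expects \eqref{1.2} to be nearly sharp when there is no congruence obstruction. However, a circle method that estimates the minor arcs in absolute value requires about $2d$ variables, even if the exponential sums have square-root cancellation. Our main result passes this barrier for a typical function and reaches \eqref{1.2} up to an additive constant. ``Almost all'' refers to Lebesgue measure.

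\begin{bigthm}\label{thmA}
There is an absolute constant $C$ with the following property. Let $f$ be a positive function from a Hardy field, of degree $d\ge C$, and let $k$ be the largest integer less than $d$. Then for almost all $(\alpha_0,\dots,\alpha_k)\in\mathbb R^{k+1}$, the function
\[
 g(x)=f(x)+\alpha_kx^k+\dots+\alpha_1x+\alpha_0
\]
satisfies $d\le G(g)\le H(g)\le d+C$.
\end{bigthm}

In particular, for almost every real polynomial $P$ of large degree $d$ with positive leading coefficient, \emph{every} large integer is a sum of $d+O(1)$ terms $[P(n)]$. An exceptional set cannot be avoided, since $G(x^d)\ge4d$ when $d\ge4$ is a power of two. With more parameters we can remove the constant altogether.

\begin{bigthm}\label{thmB}
Let $d\ge1$, $s=[d]+1$ and $\eta=(s-d)/20$. There is a number $J_0(d)$ with the following property. Let $f$ be a positive function of degree $d$ from a Hardy field. Let $e_1,\dots,e_t$ be distinct real numbers less than $d$, at least $J_0(d)$ of which lie in $[d-\eta,d)$. Then for almost all $(\alpha_1,\dots,\alpha_t)\in\mathbb R^t$, the function
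\[
 g(x)=f(x)+\alpha_1x^{e_1}+\dots+\alpha_tx^{e_t}
\]
satisfies $H(g)\le s$. If $d$ is not an integer, then $G(g)=H(g)=[d]+1$.
\end{bigthm}

Equality also holds when $d\ge2$ is an integer and $f(x)\sim x^d$, because the sums of $d$ terms then take at most $(1+o(1))N/d!$ values up to $N$. For example, if $q$ is large in terms of $d$, then almost every function $x^d+\sum_{0\le j<dq}\alpha_jx^{j/q}$ gives a basis of order exactly $d+1$.

Both theorems are metric. They do not bound the order of any prescribed sequence, such as $[n^c]$. The constant $C$ given by the proof is very large, and we have not tried to reduce it.

The closest earlier results concern random Diophantine inequalities. By averaging over the coefficients, Br\"udern and Dietmann \cite{BD} obtained the expected count of solutions of $|\lambda_1x_1^k+\dots+\lambda_sx_s^k|<\tau$ for almost all $\lambda$ when $s>2k$. Sun, Wang and Zhao \cite{SWZ} reduced this to $s\ge k+1$. In that inequality the target is fixed and each variable has its own coefficient. For a basis, a single function must serve all the variables and all large $N$. The random bases of Erd\H os and Tetali \cite{ET} do represent all large $N$ with the least possible number of summands, but they use infinitely many independent choices.

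We too average over the coefficients. To apply the Borel--Cantelli lemma, we need the probability that a given $N$ is missed to be smaller than $1/N$. With variables of size $X$, a second moment gives at best $X^{d-s}$, which leads back to $s>2d$. We use high moments instead. For Theorem~\ref{thmA}, proved in Section~\ref{s3}, we pass from long intervals about $N$ to short ones. At each step we show that the near-solutions of \eqref{1.1} give vectors of power sums with few linear relations. For Theorem~\ref{thmB}, proved in Section~\ref{s4}, we make many almost independent attempts to solve \eqref{1.1}.

\section{Preliminaries}

\paragraph{\bf Notation.} As usual, $e(y)=e^{2\pi iy}$, and $[y]$, $\{y\}$ and $\|y\|$ are the integer part of $y$, its fractional part and its distance from $\mathbb Z$. The Euclidean norm is $|\cdot|$. The parameter $X$ is large, and $\eps>0$ is arbitrarily small. A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for every $A$. It suffices to prove the theorems for $\alpha$ in a fixed unit cube $\mathfrak A$. Implied constants may depend on $f$, $d$, the exponents, $\mathfrak A$ and $\eps$, but not on $\alpha$ or $X$. For $\bx=(x_1,\dots,x_s)$ we put
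\[
 F(\bx)=\sum_{i\le s}g(x_i),\qquad F^*(\bx)=\sum_{i\le s}[g(x_i)].
\]

\subsection{Hardy fields}

We refer to \cite{Bo} for the basic theory. The function $xf'(x)/f(x)$ belongs to a Hardy field, so it has a limit in $[-\infty,\infty]$. By l'H\^opital's rule the limit is $d$. The powers added to $f$ have exponents less than $d$, so $g\sim f$ and $g'\sim f'$. Hence
\begin{equation}\label{2.1}
 g(x)=x^{d+o(1)},\qquad \frac{xg'(x)}{g(x)}\to d,\qquad \frac{g(ux)}{f(x)}\to u^d,
\end{equation}
uniformly for $\alpha\in\mathfrak A$ and $1\le u\le2$. We need nothing else about $f$.

In both theorems, $g$ contains a term $\alpha_jx^e$ with $e\ge0$. So for each integer $x$, the set of $\alpha$ with $\|g(x)\|<x^{-3/2}$ has measure $O(x^{-3/2})$. By the Borel--Cantelli lemma, for almost all $\alpha$ and all large $X$,
\begin{equation}\label{2.2}
 \|g(x)\|\ge X^{-2}\qquad(x\in\mathbb Z,\ X\le x\le2X).
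\end{equation}

\subsection{Bounds on exponential sums}

The first lemma is a smoothed version of the familiar expansion used in \cite[\S3.1]{CKW}.

\begin{lemma}\label{l1}
For $|\theta|\le2/3$ there are numbers $c_h(\theta)\ll(1+|h|)^{-1}$ such that, whenever $\|y\|\ge X^{-2}$, we have with a negligible error
\[
 e(\theta[y])=\sum_{|h|\le X^3}c_h(\theta)e((\theta+h)y).
\]
\end{lemma}

\begin{proof}
Let $\omega$ be smooth, supported in $(-1,1)$ and of integral $1$. Convolve $e(\theta[y])=e(\theta y)e(-\theta\{y\})$ with $X^2\omega(X^2y)$. This does not change the values at the points in question, and it gives the series $\sum_hc_h(\theta)e((\theta+h)y)$ with
\[
 c_h(\theta)=\widehat\omega\big((\theta+h)X^{-2}\big)\int_0^1e(-(\theta+h)u)\,du.
\]
The terms with $|h|>X^3$ have a negligible sum.
\end{proof}

\begin{lemma}\label{l2}
Let $Q\subset\mathbb R^J$ be a box with all sides at least $L$, and let $\nu$ be a finite complex measure on $\mathbb R^J$. Then
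\[
 \frac1{|Q|}\int_Q\Big|\int e(\beta\cdot\xi)\,d\nu(\xi)\Big|^2d\beta
 \ll_J(|\nu|\times|\nu|)\big\{(\xi,\xi'):|\xi-\xi'|\le1/L\big\}.
\]
\end{lemma}

\begin{proof}
Majorize $1_Q$ by a nonnegative function of integral $O(|Q|)$ whose Fourier transform is supported in $|\xi|\le1/L$, and expand the square.
\end{proof}

We also use the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}; see \cite{GLYZ} for the formulation in terms of Fourier supports.

\begin{lemma}\label{l3}
Let $p=\nu(\nu+1)$ with $\nu\in\mathbb N$, and let $\mathcal T:\mathbb R^J\to\mathbb R^\nu$ be a linear surjection. Divide $[0,1]$ into intervals $\omega$ of length $\ell$, the last possibly shorter. Suppose that $\mathcal T$ maps the Fourier support of the Schwartz function $U_\omega$ into the $A\ell^\nu$-neighborhood of $\{(y,y^2,\dots,y^\nu):y\in\omega\}$. Then
\[
 \Big\|\sum_\omega U_\omega\Big\|_p^2\ll_{\nu,A,\eps}\ell^{-\eps}\sum_\omega\|U_\omega\|_p^2.
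\]
\end{lemma}

The cited theorem is the case where $\mathcal T$ is the identity. The general case follows by a linear change of variables and Fubini's theorem.

\subsection{A system of inequalities}

For $J\le k$, write
\[
 \phi_J(u)=(u^k,u^{k-1},\dots,u^{k-J+1}).
\]
The point of the next lemma is that the precision $X^{-b}$ does not depend on $J$. This is possible because the variables lie in disjoint intervals. The iteration over scales in the proof is of the kind used by Pramanik and Seeger \cite{PS}.

\begin{lemma}\label{l4}
Let $K\in\mathbb N$ and $b=b(K)=21K^2$. Suppose that $b\le J\le k$, $v\le KJ$ and $D\le K$. Let $I_1,\dots,I_v$ be fixed disjoint closed subintervals of $[1,2]$. Given $\mathbf w\in\mathbb R^J$ and real numbers $c_{li}$ with $1\le|c_{li}|\le\Theta$, let $Z$ be the number of solutions of
\[
 \Big|\sum_{l\le D}\sum_{i\le v}c_{li}\phi_J(x_{li}/X)-\mathbf w\Big|\le X^{-b}
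\]
in integers $x_{li}\in XI_i$. Then, uniformly in $\mathbf w$ and the $c_{li}$,
\[
 Z\ll X^{Dv/2+\eps}\ \text{ if }\Theta=1,\qquad
 Z\ll X^{3Dv/4+\eps}\ \text{ if }\Theta\le X^K.
\]
\end{lemma}

\begin{proof}
Put $\nu=7K^2$ and $p=\nu(\nu+1)$, so that $b=3\nu$. Since $[J/b]\ge J/(6\nu)$, we can split $\{1,\dots,v\}$ into at most $7\nu K$ groups $\mathcal G$, each with at most $J/b$ elements. There are at most $\nu^2\le p$ pairs $(l,\mathcal G)$.

Take a Schwartz function $\psi$ on $\mathbb R^J$ with $|\psi|\ge1$ on the unit ball and with $\widehat\psi$ supported in that ball. For a pair $(l,\mathcal G)$ and intervals $\omega_i\subset I_i$, $i\in\mathcal G$, define
\[
 U_{\boldsymbol\omega}(\beta)=\psi(X^{-b}\beta)\prod_{i\in\mathcal G}\ \sum_{x\in X\omega_i}e\big(c_{li}\beta\cdot\phi_J(x/X)\big).
\]
Write $U_{l,\mathcal G}$ for this function when $\omega_i=I_i$ for all $i$. Majorize the indicator of the ball of radius $X^{-b}$ by a nonnegative function whose Fourier transform is $O(X^{-bJ})$ and is supported in $|\beta|\le X^b$. H\"older's inequality on that ball gives
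\begin{equation}\label{2.3}
 Z\ll\prod_{l,\mathcal G}X^{-bJ/p}\|U_{l,\mathcal G}\|_p.
\end{equation}

Suppose that the $\omega_i$ have length at most $\ell$, where $X^{-1}\le\ell\le\Theta^{-1/\nu}$. Divide each of them into intervals $\omega_i'$ of length $\ell^2$, the last possibly shorter. We claim that
\begin{equation}\label{2.4}
 \|U_{\boldsymbol\omega}\|_p^2\ll X^\eps\sum_{\boldsymbol\omega'}\|U_{\boldsymbol\omega'}\|_p^2.
\end{equation}
Let $u_i$ be the left endpoint of $\omega_i$, and fix $i_0\in\mathcal G$. As $3\nu|\mathcal G|\le J$, Hermite interpolation gives linearly independent vectors $\mathbf v_1,\dots,\mathbf v_\nu$ such that
\[
 \mathbf v_j\cdot\phi_J(u)=
 \begin{cases}
 (u-u_{i_0})^j+O(\ell^{3\nu})&\text{if }u\in\omega_{i_0},\\
 O(\ell^{3\nu})&\text{if }u\in\omega_i,\ i\ne i_0.
 \end{cases}
\]
These vectors and the implied constants are uniformly bounded, since the $I_i$ are compact and disjoint. The Fourier support of $U_{\boldsymbol\omega}$ lies within $X^{-b}$ of the points $\sum_{i\in\mathcal G}c_{li}\phi_J(t_i)$ with $t_i\in\omega_i$. The map
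\[
 \mathcal T\xi=c_{li_0}^{-1}\big(\ell^{-j}\mathbf v_j\cdot\xi\big)_{1\le j\le\nu}
\]
sends the neighborhood of such a point to $(y,\dots,y^\nu)$, where $y=(t_{i_0}-u_{i_0})/\ell$, up to an error
\[
 O\big(\ell^{-\nu}(\Theta\ell^{3\nu}+X^{-3\nu})\big)=O(\ell^\nu).
\]
Lemma~\ref{l3} therefore allows us to subdivide $\omega_{i_0}$. Doing so for each $i_0$ in turn proves \eqref{2.4}.

Let $\ell_0=X^{-\eps}$ if $\Theta=1$, and $\ell_0=X^{-1/2}$ otherwise. In both cases $\ell_0\le\Theta^{-1/\nu}$. Divide the $I_i$ into intervals of length at most $\ell_0$ by Cauchy's inequality, which costs a factor $O(\ell_0^{-|\mathcal G|})$ in the squared norm. After $O_\eps(1)$ applications of \eqref{2.4}, the intervals are shorter than $1/X$. At that stage $O(X^{|\mathcal G|})$ of the functions $U_{\boldsymbol\omega}$ are nonzero, and each has norm $O(X^{bJ/p})$. Thus
\[
 X^{-bJ/p}\|U_{l,\mathcal G}\|_p\ll X^\eps(X/\ell_0)^{|\mathcal G|/2},
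\]
and the lemma follows from \eqref{2.3}.
\end{proof}

\subsection{A long interval implies basis}

Ingham's theorem \cite{In} gives
\begin{equation}\label{2.5}
 \pi(y+h)-\pi(y)\gg h/\log y\qquad(y^{2/3}\le h\le y)
\end{equation}
for large $y$. We combine it with the classical greedy argument.

\begin{lemma}\label{l5}
Let $b\in\mathbb N$ satisfy $2(b+2)\le d$. Suppose that for every large power of two $X$ there is an integer $M$ with $|M|\le X^{d+1/2}$ such that each integer $n$ with $|n-M|\le X^{d-b}$ equals $F^*(\bx)$ for some primes $x_1,\dots,x_s$. Then $H(g)\le s+8(b+2)$.
\end{lemma}

\begin{proof}
By \eqref{2.1} and \eqref{2.5}, for every large $y$ there is a prime $z$ with
\[
 0\le y-[g(z)]\le y^{1-1/(4d)}.
\]
Given a large $N$, choose $X$ with $X^{d+1}\le N<(2X)^{d+1}$. Starting from $N-M$, make $t=8(b+2)$ such subtractions. If the remainder ceases to be large, use a fixed prime in the remaining steps. Since $t\le4d$, we have $(1-1/(4d))^t\le1-t/(8d)$. The last remainder $y$ is therefore $O(X^{d-b-1})$, and the hypothesis applies to $n=M+y$.
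\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{s3}

With $b(K)$ as in Lemma~\ref{l4}, define the absolute constants
\[
 b_1=b(20),\quad a=3b_1,\quad b_2=b(a+8),\quad B=a+b_2+5,\quad D=48.
\]
We assume that $d$ is large in terms of these, and we put
\[
 s=\lceil d\rceil+33BD,\qquad J=[d/8],\qquad m=[d/(4B)].
\]
In particular, $s\le2d\le20J$, $J\ge B$ and $m\ge\max(2D,d/(8B))$. We shall verify the hypothesis of Lemma~\ref{l5} with $b=2a+1$ for almost all $\alpha$. Together with \eqref{1.2}, this proves the theorem.

\subsection{A variant of the circle method}\label{s3.1}

Let $X$ be a large power of two. Fix disjoint closed intervals $I_1,\dots,I_s\subset[1,2]$ of positive length. Let $\mathcal P$ be the set of tuples of primes $x_i\in XI_i$, so that $|\mathcal P|\gg X^{s-\eps}$. Put
\[
 \sigma(\bx)=\sum_{i\le s}\phi_J(x_i/X).
\]
By Lemma~\ref{l4} with $K=20$, there are $O(X^{s+\eps})$ pairs $\bx,\bx'\in\mathcal P$ such that $|\sigma(\bx)-\sigma(\bx')|\le X^{-b_1}$. Tur\'an's theorem now gives a set $\Sigma\subset\mathcal P$ with
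\begin{equation}\label{3.1}
 |\Sigma|\ge X^{s-1},\qquad|\sigma(\bx)-\sigma(\bx')|>X^{-b_1}\quad(\bx,\bx'\in\Sigma,\ \bx\ne\bx').
\end{equation}
This set does not depend on $\alpha$. Let $\mu$ be the uniform probability measure on $\Sigma$, and let $\E$ denote the mean with respect to $\mu$.

Choose $\kappa$ so that $\widehat\kappa$ is smooth, real and even, equals $1$ on $[-1/3,1/3]$, vanishes outside $[-2/3,2/3]$, and satisfies $\widehat\kappa(\theta)+\widehat\kappa(1-\theta)=1$ on $[0,1]$. Then $\kappa(0)=1$, and $\kappa$ vanishes at the other integers. For $W\ge1$ and $n\in\mathbb Z$, set
\[
 r_W(n)=W^{-1}\E\,\kappa\big((F^*-n)/W\big).
\]
Thus $r_1(n)=\mu\{F^*=n\}$. Put $\Psi(y)=\kappa(y)-\frac12\kappa(y/2)$ and $\Delta_W=r_W-r_{2W}$. Then
\begin{equation}\label{3.2}
 \Delta_W(n)=W^{-1}\E\,\Psi\big((F^*-n)/W\big)
 =\int_{\mathfrak m_W}\widehat\Psi(W\theta)\,\E\,e(\theta(F^*-n))\,d\theta,
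\end{equation}
where $\mathfrak m_W=\{\theta:1/6\le W|\theta|\le2/3\}$.

Let $W_0$ be the largest power of two not exceeding $X^{d-a}$. We call $\alpha$ \emph{$W$-regular} if \eqref{2.2} holds and
\begin{equation}\label{3.3}
 \mu\{|F-y|\le V\}\le X^{a+1-d}V\qquad(y\in\mathbb R,\ V\ge W).
\end{equation}

\begin{lemma}\label{l6}
Let $W$ be a power of two with $1\le W<W_0$. Outside a set of measure $O(X^{-1})$, every $W$-regular $\alpha\in\mathfrak A$ satisfies
\begin{equation}\label{3.4}
 |\Delta_W(n)|\le X^{-d-1}\qquad\text{for all }n\in\mathbb Z.
\end{equation}
\end{lemma}

We first deduce the theorem. There are $O(\log X)$ values of $W$, and $X$ runs over powers of two. So for almost all $\alpha$ and all large $X$, condition \eqref{2.2} holds and $\alpha$ lies in none of the exceptional sets. Fix such $\alpha$ and $X$.

We prove \eqref{3.4} by descending induction on $W$. Suppose that it holds for all powers of two in $[2W,W_0)$. Since $r_{W_0}\ll W_0^{-1}$, we get $r_{2W}\ll X^{a-d}$. Take a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-s-1,s+1]$ and with $\widehat\chi$ supported in $[-1/6,1/6]$. For $V\ge W$, Poisson summation gives
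\[
 \mu\{|F-y|\le V\}\le\E\,\chi\Big(\frac{F^*-y}V\Big)
 =\sum_{n\in\mathbb Z}r_{2W}(n)\chi\Big(\frac{n-y}V\Big)\ll X^{a-d}V.
\]
Hence $\alpha$ is $W$-regular, and \eqref{3.4} holds for $W$. This completes the induction. Summing over $W$, we obtain
\begin{equation}\label{3.5}
 r_1(n)=r_{W_0}(n)+O(X^{-d-1}\log X).
\end{equation}

Poisson summation also gives $\sum_nr_{W_0}(n)=1$. By \eqref{2.1}, the terms with $|n|>X^{d+1/2}$ have a negligible sum. So there is an integer $M$ with $|M|\le X^{d+1/2}$ and $r_{W_0}(M)\ge\frac13X^{-d-1/2}$. If $|n-M|\le X^{d-2a-1}$, then
\[
 r_{W_0}(n)-r_{W_0}(M)\ll|n-M|W_0^{-2}\ll X^{-d-1}.
\]
By \eqref{3.5}, $r_1(n)>0$ for all these $n$, as Lemma~\ref{l5} requires.

It remains to prove Lemma~\ref{l6}. We note that the integer parts matter only for small $W$. Let $\widetilde\Delta_W$ be defined by \eqref{3.2} with $F$ in place of $F^*$. We have
\[
 \Psi\Big(\frac{F^*-n}W\Big)-\Psi\Big(\frac{F-n}W\Big)\ll\frac1W\Big(1+\frac{|F-n|}W\Big)^{-2}.
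\]
So for $W$-regular $\alpha$, \eqref{3.3} gives
\begin{equation}\label{3.6}
 \Delta_W(n)-\widetilde\Delta_W(n)\ll W^{-1}X^{a+1-d}\le X^{-d-2}\qquad(W\ge X^{a+3}).
\end{equation}

\subsection{Estimation of $\Delta_W$ when $W\ge X^{3d/4}$}

In this range a second moment suffices. Write $W=X^{d-y}$, so that $a<y\le d/4$, and put
\[
 J'=[y]-b_1-1,\qquad v=3[y].
\]
Then $J'\ge[y]/2\ge b_1$ and $v\le\min(s,20J')$. For $k-J'<j\le k$, the variable $\beta_j=\alpha_jX^j$ ranges over an interval of length at least $X^{d-J'}\ge WX^{b_1+1}$. We apply Lemma~\ref{l2} in these variables. For $\theta\in\mathfrak m_W$, it gives
\[
 \int_{\mathfrak A}|\E\,e(\theta F)|^2d\alpha\ll
 \mu^2\Big\{\Big|\sum_{i\le s}\big(\phi_{J'}(x_i/X)-\phi_{J'}(x_i'/X)\big)\Big|\le X^{-b_1}\Big\}.
\]
Fix $x_i$ and $x_i'$ for $i>v$, and apply Lemma~\ref{l4} with $K=20$ to the other variables. By \eqref{3.1}, the right side is $O(X^{2-v+\eps})$. Hence
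\[
 \int_{\mathfrak A}\sup_n|\widetilde\Delta_W(n)|\,d\alpha
 \ll W^{-1}X^{1-v/2+\eps}\le X^{-d-y/2+5/2+\eps}\le X^{-d-2}.
\]
Markov's inequality and \eqref{3.6} prove Lemma~\ref{l6} in this range.

\subsection{Estimation of $\Delta_W$ when $W<X^{3d/4}$}\label{s3.3}

The quantity $\Delta_W(n)$ is negligible when $|n|>X^{d+1}$. It is therefore enough to fix $n$ and to show that the $W$-regular $\alpha$ with $|\Delta_W(n)|>X^{-d-1}$ have measure $O(X^{-2d})$.

Fix $\alpha_j$ for $j\le k-J$, and write $\beta=(\alpha_kX^k,\dots,\alpha_{k-J+1}X^{k-J+1})$. Then $F(\bx)=F_\beta(\bx)$ is the sum of $\beta\cdot\sigma(\bx)$ and a term independent of $\beta$. Put
\[
 L=X^{k-J+1},\qquad R=X^B,\qquad\Lambda=X^{a+1-d}L,\qquad\lambda=X^{a+1-d}WR.
\]
Then
\begin{equation}\label{3.7}
 WR\le L,\qquad R^{4m}\le X^d,\qquad\Lambda\ge X^{-d/8},\qquad\lambda\ge X^{-d}.
\end{equation}
The range of $\beta$ is tiled by cubes of side $L$. We work in one of them, $\mathcal Q$, and tile it by cubes $Q$ of side $WR$. We call $Q$ \emph{regular} if it contains a $W$-regular point. For regular $Q$, define
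\[
 \mathcal F(Q)=\{\bx\in\Sigma:|F_\beta(\bx)-n|\le WR\text{ for some }\beta\in Q\}.
\]
For the other $Q$, let $\mathcal F(Q)$ be empty. Let $\mathcal F$ be the union of the sets $\mathcal F(Q)$ over $Q\subset\mathcal Q$.

Since $\sigma$ is bounded, each $F_\beta(\bx)$ varies by $O(WR)$ on $Q$ and by $O(L)$ on $\mathcal Q$. Applying \eqref{3.3} at a $W$-regular point, we find that
\begin{equation}\label{3.8}
 \mu(\mathcal F(Q))\ll\lambda,\qquad\mu(\mathcal F)\ll\Lambda.
\end{equation}
For $\mathbf c\in\mathbb R^s$, define a function on $\mathcal Q$ by
\[
 T_{\mathbf c}(\beta)=\sum_{\bx\in\mathcal F(Q)}\mu(\bx)\,e\Big(\sum_{i\le s}c_ig(x_i)\Big)\qquad(\beta\in Q).
\]

\begin{lemma}\label{l7}
If $1/6\le W|c_i|\le X^{a+7}$ for all $i$, then
\[
 \frac1{|\mathcal Q|}\int_{\mathcal Q}|T_{\mathbf c}(\beta)|^{2m}d\beta\ll\lambda^{2m}X^{-3d}.
\]
\end{lemma}

Assume this for the moment, and let $\beta\in Q$ be $W$-regular. By the decay of $\Psi$, the points $\bx\notin\mathcal F(Q)$ make a negligible contribution to $\Delta_W(n)$ and to $\widetilde\Delta_W(n)$. If $W\ge X^{a+3}$, we use \eqref{3.6} and put $\mathcal H=\{\mathbf 0\}$. Otherwise we use Lemma~\ref{l1} and put $\mathcal H=\mathbb Z^s\cap[-X^3,X^3]^s$. In both cases $\Delta_W(n)\ll X^{-d-2}+Y(\beta)$, where
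\[
 Y(\beta)=\int_{\mathfrak m_W}\sum_{\mathbf h\in\mathcal H}
 \frac{|T_{(\theta+h_1,\dots,\theta+h_s)}(\beta)|}{\prod_i(1+|h_i|)}\,d\theta.
\]
Lemma~\ref{l7} applies to every term. By Minkowski's inequality, the norm of $Y$ in $L^{2m}(d\beta/|\mathcal Q|)$ is
\[
 \ll W^{-1}\lambda(\log X)^sX^{-3d/(2m)}\ll X^{-d-2}R^2X^{-3d/(2m)}.
\]
So the proportion of $\mathcal Q$ on which $Y>X^{-d-2}$ is $O(R^{4m}X^{-3d})$, and this is $O(X^{-2d})$ by \eqref{3.7}. Summing over the cubes $\mathcal Q$ and integrating over the fixed coefficients completes the proof of Lemma~\ref{l6}.

\subsection{Estimation of $T_{\mathbf c}(\beta)$}

We now prove Lemma~\ref{l7}. Put
\[
 \tau(\bx)=\sum_{i\le s}c_i\phi_J(x_i/X),\qquad\delta=X^{-b_1-1}.
\]
By Lemma~\ref{l2} applied to $T_{\mathbf c}^m$, the mean of $|T_{\mathbf c}|^{2m}$ over $Q$ is bounded by a constant times the $\mu^{2m}$-measure of the tuples $(\bx_1,\dots,\bx_{2m})\in\mathcal F(Q)^{2m}$ with
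\begin{equation}\label{3.9}
 \Big|\sum_{l\le m}\tau(\bx_l)-\sum_{l>m}\tau(\bx_l)\Big|\le\frac1{WR}.
\end{equation}
We must bound the average of this measure over $Q\subset\mathcal Q$.

We shall use the following consequence of Lemma~\ref{l4}. Fix $\mathbf w\in\mathbb R^J$, a choice of signs, and numbers $\gamma_j$ with $\delta\le|\gamma_j|\le1$. The set of $D$-tuples from $\Sigma$ satisfying either one of the conditions
\[
 \sum_{j\le D}\gamma_j\sigma(\bx_j)=\mathbf w+O(1/R),\qquad
 \Big|\sum_{j\le D}\pm\tau(\bx_j)-\mathbf w\Big|\le\frac1{WR}
\]
has $\mu^D$-measure
\begin{equation}\label{3.10}
 \ll X^{D(1-s)+3Ds/4+\eps}\le X^{-12d}\le\Lambda^DX^{-6d}.
\end{equation}
Indeed, multiply the first condition by $1/\delta$ and the second by $6W$. The coefficients then lie between $1$ and $X^{a+8}$ in absolute value, and the errors are at most $X^{-b_2}$. So the lemma applies with $K=a+8$.

Next we choose a basis in each $2m$-tuple, by the maximal volume argument of Auerbach's lemma. Write $\sigma_l=\sigma(\bx_l)$. For $\mathcal B\subset\{1,\dots,2m\}$, let $V(\mathcal B)$ be the $|\mathcal B|$-dimensional volume spanned by the $\sigma_j$ with $j\in\mathcal B$, where $V(\emptyset)=1$. Choose $\mathcal B$ to maximize $V(\mathcal B)R^{|\mathcal B|}$, and put $q=|\mathcal B|$. Comparison with the empty set gives $V(\mathcal B)\ge R^{-q}$. Moreover,
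\begin{equation}\label{3.11}
 \Big|\sigma_l-\sum_{j\in\mathcal B}\gamma_{lj}\sigma_j\Big|\le\frac1R,\qquad|\gamma_{lj}|\le1\qquad(l\notin\mathcal B),
\end{equation}
where the sum is the orthogonal projection of $\sigma_l$ onto the span of the basis. The first inequality follows by comparison with $\mathcal B\cup\{l\}$, and the second by exchanging $j$ for $l$. Let
\[
 S_l=\{j\in\mathcal B:|\gamma_{lj}|\ge\delta\}\qquad(l\notin\mathcal B).
\]
There are $O(1)$ possibilities for $\mathcal B$ and the sets $S_l$, so we may regard them as fixed.

Suppose that the basis points $\bx_j\in\mathcal F$, $j\in\mathcal B$, are given. If they all lie in $\mathcal F(Q)$, then $Q$ is contained in the set
\[
 \{\beta\in\mathcal Q:F_\beta(\bx_j)-n=O(WR)\text{ for all }j\in\mathcal B\},
\]
which has measure $O((WR)^qL^{J-q}/V(\mathcal B))$. The proportion of such cubes $Q$ is therefore
\begin{equation}\label{3.12}
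 \ll(WR/L)^qR^q=(\lambda R/\Lambda)^q.
\end{equation}
We distinguish three cases.

\medskip
\paragraph*{{\bf Case 1:}} $|S_l|\ge D$ for some $l\notin\mathcal B$. Fix such an $l$ and $D$ elements of $S_l$. Round the $\gamma_{lj}$ to the nearest multiples of $1/R$. This preserves the bounds $|\gamma_{lj}|\le1$ and, on $S_l$, $|\gamma_{lj}|\ge\delta$. By \eqref{3.11}, the basis points satisfy one of $O(X^sR^q)$ relations
\[
 \sum_{j\in\mathcal B}\gamma_j\sigma(\bx_j)=\sigma(\bx)+O(1/R),\qquad\bx\in\Sigma.
\]
Use \eqref{3.10} for the $D$ chosen basis points and \eqref{3.8} for the others. The possible bases in $\mathcal F^q$ then have total measure $O(X^sR^q\Lambda^qX^{-6d})$. For each $Q$, the points outside the basis contribute a factor $O(\lambda^{2m-q})$, by \eqref{3.8}. In view of \eqref{3.12} and \eqref{3.7}, this case contributes
\[
 \ll\lambda^{2m}R^{2q}X^{s-6d}\le\lambda^{2m}X^{-3d}.
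\]

\medskip
From now on, $|S_l|<D$ for every $l\notin\mathcal B$. Then \eqref{3.11} gives
\[
 \sigma_l=\sum_{j\in S_l}\gamma_{lj}'\sigma_j+O(\delta),\qquad\gamma_{lj}'\in\delta\mathbb Z\cap[-1,1].
\]
By \eqref{3.1}, each choice of the $\gamma_{lj}'$ allows at most one point $\bx_l$. So once the points $\bx_j$ with $j\in S_l$ are fixed, $\bx_l$ lies in a set determined by them, of measure
\begin{equation}\label{3.13}
 \ll\delta^{-D}X^{1-s}\le\lambda X^{-32BD}.
\end{equation}

\paragraph*{{\bf Case 2:}} $2m-q\ge m/D$. We sum freely over bases in $\mathcal F^q$ and use \eqref{3.12} and \eqref{3.13}. Since $32Bm\ge4d$, the contribution is
\[
 \ll\lambda^{2m}R^qX^{-32Bm}\le\lambda^{2m}X^{-3d}.
\]

\paragraph*{{\bf Case 3:}} $2m-q<m/D$. The sets $S_l$ cover fewer than $m$ indices, so at least $m-m/D\ge D$ elements of $\mathcal B$ lie in none of them. Set aside $D$ of these elements. First choose the other basis points, which contribute $O(\Lambda^{q-D})$. Then choose the points outside the basis, which contribute $O(\lambda^{2m-q})$ by \eqref{3.13}. The last $D$ points must satisfy \eqref{3.9}, so they contribute $O(\Lambda^DX^{-6d})$ by \eqref{3.10}. With \eqref{3.12}, the total is
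\[
 \ll\lambda^{2m}R^qX^{-6d}\le\lambda^{2m}X^{-3d}.
\]
This proves Lemma~\ref{l7}, and with it Theorem~\ref{thmA}. \qed

\section{Proof of Theorem \ref{thmB}}\label{s4}

In this section $s=[d]+1\ge2$ and $\eta=(s-d)/20$. We put
\[
 m=\lceil2(d+1)/\eta\rceil,\qquad J=J_0(d)=2ms.
\]
Number the exponents so that $e_1,\dots,e_J\in[d-\eta,d)$, and let $\phi(u)=(u^{e_1},\dots,u^{e_J})$. By Fubini's theorem, we may regard the $\alpha_j$ with $j>J$ as fixed.

Since $s\ge2$, we can choose $ms$ distinct numbers $v_{li}\in(1,2)$ with
\[
 v_{l1}^d+\dots+v_{ls}^d=s(3/2)^d\qquad(1\le l\le m).
\]
Let $I_{li}\subset[1,2]$ be disjoint closed intervals centered at these points. Given a large integer $N$, define $X$ by $s(3/2)^df(X)=N$, so that $N=X^{d+o(1)}$. Put
\[
 L=X^{d-\eta},\qquad W=X^{d-4\eta},\qquad w(\theta)=\min(1,W|\theta|).
\]
Let $\mu_l$ be the uniform probability measure on the tuples of primes $x_i\in XI_{li}$, and let $\E_l$ be the corresponding mean. By orthogonality,
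\begin{equation}\label{4.1}
 \mu_l\{F^*=N\}=\int_{-1/2}^{1/2}\E_l\,e(\theta(F^*-N))\,d\theta.
\end{equation}
We split this integral with the weights $1-w$ and $w$.

The Fourier transform of $1-w$ is a Fej\'er kernel. The first part of \eqref{4.1} is therefore nonnegative and $\gg W^{-1}\mu_l\{|F^*-N|\le W/2\}$. For $i<s$, restrict $x_i/X$ to a small fixed neighborhood of $v_{li}$; this event has probability $\gg1$. By \eqref{2.1}, the equation $g(y)=N-\sum_{i<s}g(x_i)$ then has a solution with $y/X$ in the middle half of $I_{ls}$. Every prime $x_s$ with $|x_s-y|\le X^{1-4\eta-\eps}$ gives $|F^*-N|\le W/2$. As $4\eta\le1/5$, we may use \eqref{2.5}. It follows that the first part of \eqref{4.1} is $\gg X^{-d-\eps}$.

If \eqref{2.2} holds, Lemma~\ref{l1} shows that the second part differs negligibly from
\[
 Y_l=\int_{-1/2}^{1/2}w(\theta)e(-\theta N)\sum_{|h_1|,\dots,|h_s|\le X^3}
 \E_l\prod_{i\le s}c_{h_i}(\theta)e\big((\theta+h_i)g(x_i)\big)\,d\theta.
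\]
So if \eqref{2.2} holds and \eqref{1.1} has no solution in primes, then
\begin{equation}\label{4.2}
 |Y_l|\gg X^{-d-\eps}\qquad(1\le l\le m).
\end{equation}
We shall prove that
\begin{equation}\label{4.3}
 \int_{\mathfrak A}|Y_1\cdots Y_m|^2d\alpha\ll X^{-m(2d+\eta-\eps)}.
\end{equation}

The variables $\beta_j=\alpha_jX^{e_j}$, $j\le J$, range over a box with all sides at least $L$. We apply Lemma~\ref{l2} to $Y_1\cdots Y_m$. Denote the variables in $Y_l$ by $\theta_l,h_{li},x_{li}$, and put $t_{li}=\theta_l+h_{li}$ and $u_{li}=x_{li}/X$. Dashes mark the variables in $\overline{Y_l}$. The lemma leaves the terms with
\begin{equation}\label{4.4}
 \Big|\sum_{l,i}\big(t_{li}\phi(u_{li})-t_{li}'\phi(u_{li}')\big)\Big|\le1/L.
\end{equation}

Let $\phi[u,u']$ be the divided difference of $\phi$, interpreted as the derivative when $u=u'$. The $J$ vectors $\phi(u_{li})$ and $\phi[u_{li},u_{li}']$ are linearly independent. Otherwise some nontrivial combination of $u^{e_1},\dots,u^{e_J}$ would have $J$ positive zeros, counted with multiplicity, contrary to Descartes' rule for real exponents. By compactness, the matrix formed by these vectors has a uniformly bounded inverse. Now
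\[
 t\phi(u)-t'\phi(u')=(t-t')\phi(u)+t'(u-u')\phi[u,u'],
\]
and $|\theta+h|\ge|\theta|$ for $|\theta|\le1/2$ and $h\in\mathbb Z$. Hence \eqref{4.4} implies that, for all $l$ and $i$,
\begin{equation}\label{4.5}
 |t_{li}-t_{li}'|\ll1/L,\qquad\max(|\theta_l|,|\theta_l'|)\,|u_{li}-u_{li}'|\ll1/L.
\end{equation}

These conditions separate the different values of $l$, so the left side of \eqref{4.3} is bounded by a product of $m$ factors. Consider one factor and drop the index $l$. By symmetry we may assume that $|\theta'|\le|\theta|$, and then $w(\theta')\le w(\theta)$. Given $\theta$ and $\mathbf h$, the first condition in \eqref{4.5} leaves $O(1)$ choices for $\mathbf h'$ and a set of $\theta'$ of measure $O(1/L)$. The second condition holds for all $i$ with probability
\[
 \ll X^\eps\min\big(1,X^{-1}+(L|\theta|)^{-1}\big)^s\ll X^\eps\big(X^{-s}+(L\theta)^{-2}\big).
\]
The sum over $\mathbf h$ costs $O((\log X)^s)$. Each factor is therefore
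\begin{align*}
 &\ll X^\eps L^{-1}\int_{-1/2}^{1/2}w(\theta)^2\big(X^{-s}+(L\theta)^{-2}\big)\,d\theta\\
 &\ll X^\eps\big(L^{-1}X^{-s}+WL^{-3}\big)
 =X^\eps\big(X^{-2d-19\eta}+X^{-2d-\eta}\big).
\end{align*}
This proves \eqref{4.3}.

Take $\eps=\eta/6$. By \eqref{4.3}, the set of $\alpha$ satisfying \eqref{4.2} has measure
\[
 \ll X^{-m\eta/2}\le X^{-d-1}=N^{-1-1/d+o(1)}.
\]
This is summable over $N$. For almost all $\alpha$, therefore, \eqref{4.2} fails and \eqref{2.2} holds for every large $N$, and so \eqref{1.1} has a solution in $s$ primes. The last assertion of the theorem follows from \eqref{1.2}. \qed

\begin{thebibliography}{99}

\bibitem{Bh} A. Bhargava, \emph{Mean value estimates for a real-exponent analogue of Waring's problem}, arXiv:2608.18356.

\bibitem{Bo} M. Boshernitzan, \emph{Uniform distribution and Hardy fields}, J. Anal. Math. \textbf{62} (1994), 225--240.

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

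\bibitem{BD} J. Br\"udern and R. Dietmann, \emph{Random Diophantine inequalities of additive type}, arXiv:1110.3496.

\bibitem{CKW} T. H. Chan, A. V. Kumchev and M. Wierdl, \emph{Additive bases arising from functions in a Hardy field}, arXiv:0902.4895.

\bibitem{Ch} S. Chow, \emph{Waring's problem with shifts}, Mathematika \textbf{62} (2016), 13--46.

\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.

\bibitem{DW} M. Davidson and T. D. Wooley, \emph{Efficient differencing and linear bounds in the Waring--Siegel problem}, arXiv:2611.38310.

\bibitem{De} J.-M. Deshouillers, \emph{Probl\`eme de Waring avec exposants non entiers}, Bull. Soc. Math. France \textbf{101} (1973), 285--295.

\bibitem{ET} P. Erd\H os and P. Tetali, \emph{Representations of integers as the sum of $k$ terms}, Random Structures Algorithms \textbf{1} (1990), 245--261.

\bibitem{Fr} D. E. Freeman, \emph{Additive inhomogeneous Diophantine inequalities}, Acta Arith. \textbf{107} (2003), 209--244.

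\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021), 1983--1998.

\bibitem{In} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. Oxford \textbf{8} (1937), 255--266.

\bibitem{Ko} S. V. Konyagin, \emph{An additive problem with fractional powers}, Math. Notes \textbf{73} (2003), 594--597.

\bibitem{Ma} M. G. Madritsch, \emph{Waring's problem for pseudo-polynomials}, arXiv:2601.10351.

\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem{SWZ} Y.-C. Sun, X. Wang and L. Zhao, \emph{Random Diophantine inequalities in few variables}, arXiv:2611.14865.

\end{thebibliography}

\end{document}
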